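# Exact single-peak and pair terms of the rain model for one-dimensional transmission spectra at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rain model of Liu and Jiang builds the transmission spectrum of a random stack from randomly placed peaks and an adjustable pair coupling. It was matched to the frequency correlation of $\ln T$ at weak disorder. We derive both contributions from the wave equation at any fixed disorder strength. For $|p|<1/2$ we prove a two-term formula for the growth rate of $\langle[T(\omega+\delta)/T(\omega)]^p\rangle$ with the sample length. It gives the correlation of $\ln T$ in a long stack up to an error $O(\delta^2)$, as a linear cusp plus a $\delta^2\ln\delta$ pair term. No parameter is fitted.

---

Light in a long random stack is localized, and the transmittance $T(\omega)$ is made up of many narrow resonances. Localized modes of nearly equal frequency can couple into necklace states, which were predicted by Pendry and by Tartakovskii et al. [1] and later observed [2]. Liu and Jiang [3] proposed to imitate such spectra by a rain of Lorentzian peaks on the frequency axis, and tested the idea on the frequency correlation of $\ln T$. Independent peaks reproduced their transfer-matrix data only at a small disorder strength, $0.04$. A phenomenological pair coupling with tuned parameters gave agreement at $0.054$. Chen and Jiang [4] later found numerically that the width of the correlation hardly depends on the sample length.

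Parts of this picture have a firm basis. The logarithm of the transmittance is a logarithmic potential of the levels [5], and localized levels and resonances become Poissonian in long samples [6,7]. The Poisson limit, however, discards the coupling. Mott's hybridization argument predicts that coupling produces a logarithmic level repulsion [8]. Such effects have been calculated for weak scattering [9] and, by asymptotic methods, deep in the spectral tails [10]. Moments of transfer matrices at a single frequency have also been studied extensively [11]. We know of no earlier formula at general disorder for the correlation of $\ln T$ or for the moments of $T(\omega+\delta)/T(\omega)$. In this letter we prove both, including the pair term with its exact coefficient.

We consider $N$ independent, identically distributed cells in vacuum, at normal incidence. Each cell consists of a fixed number of homogeneous, lossless, nonmagnetic layers. Their thicknesses and refractive indices are bounded above and away from zero. One of these parameters, $\tau$, is independent of the others and has a probability density of bounded variation. The others may be fixed or have any joint distribution. An example is a binary stack in which one thickness or one permittivity is uniformly distributed, with any admissible width. The speed of light and the mean cell thickness are set to one.

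Three single-frequency constants enter the result:

$$\gamma=-\lim_{N\to\infty}\frac{\langle\ln T\rangle}{2N},\qquad \sigma^2=\lim_{N\to\infty}\frac{\operatorname{Var}\ln T}{N},\qquad \rho=\frac{d\mathcal N}{d\omega}.$$

Here $\mathcal N$ is the integrated density of states per cell, so $\pi\mathcal N$ is the transmitted phase per cell. A prime will always mark a quantity at the frequency $\omega'=\omega+\delta$.

Suppose first that sharp resonances $\omega_n$ fall independently with density $N\rho$, and that $T\propto\prod_n|\omega-\omega_n|^{-2}$. Campbell's formula then gives

$$\frac1N\ln\langle(T'/T)^p\rangle=\rho\;\mathrm{PV}\!\int\Big(\Big|\frac{u}{u-\delta}\Big|^{2p}-1\Big)du=2\pi p\tan(\pi p)\,\rho|\delta| .\tag{1}$$

Two modes a distance $l$ apart have a coupling of order $e^{-\gamma l}$. Independence should therefore fail within the Mott length

$$L_M=\gamma^{-1}\ln(1/|\delta|).\tag{2}$$

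These two arguments only motivate the following statement and are not used to prove it.

**Theorem.** *Let $\omega>0$, $\gamma(\omega)>0$ and $p_0<1/2$. For $|p|\le p_0$ and small $\delta\neq0$,*

$$\ln\langle(T'/T)^p\rangle=N\,[\Lambda(p)-2p(\gamma'-\gamma)]+O(1),\tag{3}$$

$$\Lambda(p)=2\pi p\tan(\pi p)\,\rho|\delta|-\Big(\frac{2\pi p}{\cos\pi p}\Big)^2\rho^2\delta^2L_M+O(p^2\delta^2).\tag{4}$$

*The correlation coefficient of $\ln T$ and $\ln T'$ converges as $N\to\infty$ to*

$$\mathrm{Cor}(\delta)=1-\frac{2\pi^2}{\sigma^2}\big[\rho|\delta|-2\rho^2\delta^2L_M\big]+O(\delta^2).\tag{5}$$

*The error constants depend only on the cell distribution, $\omega$ and $p_0$.*

The proof first expresses $\Lambda$ as the logarithm of an eigenvalue of a two-frequency recursion. It then finds that eigenvalue from two explicit test functions. All estimates are uniform near $\omega$, so by exchanging the frequencies and the sign of $p$ we may take $\delta>0$. We also take $p\ne0$. Below, $C$ and $c$ are positive constants, $\partial$ is the derivative in the angle, and $\mathbb E$ averages over cells with the starting point of the recursion held fixed.

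We begin with one frequency. A cell has a transfer matrix with rows $(a,b)$ and $(\bar b,\bar a)$, where $|a|^2-|b|^2=1$. It sends the ratio $z$ of the right- and left-moving amplitudes to $gz$, and multiplies the left-moving amplitude by $e^{f(z)}$:

$$gz=\frac{az+b}{\bar bz+\bar a},\qquad f(z)=\ln(\bar bz+\bar a).$$

The branch of $f$ is continued from $\omega=0$. On the circle $z=e^{i\theta}$ the map lifts to $g\theta=\theta-2\operatorname{Im}f$, with $\partial g=e^{-2\operatorname{Re}f}$.

Interfaces act independently of $\omega$, and a layer of index $n$ and thickness $l$ adds $2nl\omega$ to $\theta$. Hence $c\le\partial_\omega g\theta\le C$. Also $c\le\partial_\tau g\theta\le C$, by Sturm comparison when $\tau$ is an index. For $z_j=g_jz_{j-1}$,

$$\sum_{j=1}^N\operatorname{Re}f_j(z_{j-1})=-\tfrac12\ln T+\ln|1+rz_0|,\tag{6}$$

where $r$ depends only on the cells and $|r|^2=1-T$.

Since $g\theta$ increases with $\tau$, no finite set of angles is invariant. Since $\gamma>0$, the matrices lie in no compact group. The theorems of Furstenberg and Le Page [12] therefore give a unique stationary law $\nu$ on the circle, the formula $\nu(\mathbb E\ln\partial g)=-2\gamma$, and constants $0<\beta\le1$ and $\eta<1$ with

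$$\mathbb E\,|g_n\cdots g_1z-g_n\cdots g_1z'|^\beta\le C\eta^n|z-z'|^\beta .\tag{7}$$

The same holds for the inverse maps, with the same $\gamma$. The bound persists at nearby frequencies, because it follows from a strict contraction at a single $n$. These hypotheses also imply $\sigma>0$ [13].

The randomness of $\tau$ has a smoothing effect: the operator $P\varphi(z)=\mathbb E\varphi(gz)$ gains one derivative in the $L^2$ Sobolev scale. So does $G\mapsto\mathbb E[G(gz,gz')]$, provided that $G$ is holomorphic in the bidisc $|z|,|z'|<1$. This remains true if the average contains a holomorphic weight that is smooth in $\tau$ and up to the boundary.

To see this, write $\partial_\tau(G\circ g)=(DG)\circ g$. Here $D=v(\theta)\partial_\theta+v(\theta')\partial_{\theta'}$, and $v>0$ is an infinitesimal Möbius map. A Möbius change of variable turns $D$ into a positive multiple of $\partial_\theta+\partial_{\theta'}$, which multiplies $z^kz'^l$ by $i(k+l)$. Because $k,l\ge0$, the operator $L=(1+D)^{-1}$ gains one derivative. So does $\partial_\tau L=-L(\partial_\tau D)L$. Now

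$$G\circ g=\big(LG-(\partial_\tau L)G\big)\circ g+\partial_\tau\big[(LG)\circ g\big],$$

and an integration by parts in $\tau$ proves the claim. For $P$ the same argument works with $D=v\partial_\theta$ and needs no holomorphy. In particular $P^2$ maps $L^1$ to bounded functions. Thus $\nu$, and the law of $z_2$ for every $z_0$ on the circle, have uniformly bounded densities.

By (7) and smoothing, the series $\hat\varphi=\sum_nP^n(\varphi-\nu\varphi)$ converges in every $C^k$ for smooth $\varphi$. It solves $(1-P)\hat\varphi=\varphi-\nu\varphi$, with $\|\hat\varphi\|_{C^k}\le C_k\|\varphi\|_{C^k}$. Taking $\varphi=\mathbb Ef$ gives the usual martingale decomposition [14]. There is a holomorphic $\Phi$, smooth on the closed disc and normalized by $\Phi(0)=0$, such that

$$m(z)=f(z)+\Phi(gz)-\Phi(z)-\Omega,\qquad \mathbb E\,m(z)=0,\qquad\Omega=\nu(\mathbb Ef)=\gamma-i\pi\mathcal N .\tag{8}$$

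Subtracting the equations at the two frequencies gives

$$(1-P')(\Phi'-\Phi)=\mathbb E(f'-f)+(P'-P)\Phi-(\Omega'-\Omega).$$

So $\Omega'-\Omega$, $\Phi'-\Phi$ and $m'-m$ are $O(\delta)$ in every $C^k$. Similarly, $\nu'\varphi-\nu\varphi=\nu'((P'-P)\hat\varphi)=O(\delta\|\varphi\|_{C^1})$.

Define $H(\theta)=[\theta-2\operatorname{Im}\Phi(e^{i\theta})]/2\pi$ and $q=\partial H$. Equation (8) gives

$$-\operatorname{Im}m/\pi=H(g\theta)-H(\theta)-\mathcal N,\qquad\mathbb E[q(g\theta)\,\partial g(\theta)]=q(\theta).\tag{9}$$

Coordinates with such an exact drift are known for random maps of the line [15], and a phase difference with exact drift is used in [7]. The second identity says that $q\,d\theta$, of total mass one, is stationary for the inverse maps. By (7) it is their stationary probability law, so $q\ge0$. Comparing Fourier coefficients gives $\Phi(z)=\int\ln(1-ze^{-iu})\,q(u)\,du$. Averaging (9) over $\nu'$ gives

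$$\Delta:=\mathcal N'-\mathcal N=\nu'\big(\mathbb E[H(g'\theta)-H(g\theta)]\big)=\rho\delta+O(\delta^2).\tag{10}$$

This also shows that $\rho$ exists and is Lipschitz.

We now follow both frequencies through the same stack. Describe the pair $(z,z')$ by $\theta$ and $x=\theta'-\theta\in[0,2\pi)$, and put $y=2\pi-x$ and $d=|z-z'|$. A cell acts in two stages. In the *common stage*, $g$ acts on both angles, which changes $x$ and $y$ by bounded factors. In the *kick*, $\theta'$ advances by $g'\theta'-g\theta'\in[c\delta,C\delta]$. We set $J=1$ if the kick carries $x$ through $2\pi$, and call this a crossing. Otherwise $J=0$.

Let $A=m'(z')-m(z)$ and $w=e^{-2p\operatorname{Re}A}$, and define

$$QG=\mathbb E[w\,G(gz,g'z')],\qquad RG=\mathbb E[e^{-2pA}G(gz,g'z')].$$

The symbols $A_0,w_0,Q_0,R_0$ denote the same objects at $\delta=0$. We have $w=w_0(1+O(\delta))=1+O(d+\delta)$. By the Schauder–Tychonoff theorem there is a probability measure $\mu$ on the torus with $\mu Q=\lambda\mu$ and $\lambda>0$.

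Let $W_n$ be the product of the first $n$ weights $w$. Apply (6) to the last $N$ of $N+2$ cells. Up to bounded factors, $W_{N+2}$ equals

$$e^{2pN(\gamma'-\gamma)}\,(T'/T)^p\,\Big|\frac{1+rz_2}{1+r'z_2'}\Big|^{2p}.$$

Since $|2p|<1$ and $z_2,z_2'$ have bounded densities, the last factor and its reciprocal have bounded averages over the first two cells. Its average thus lies between two positive constants. Because $\mu(\mathbb EW_{N+2})=\lambda^{N+2}$, this proves (3) with $\Lambda=\ln\lambda$.

The common stage has explicit invariants. On the closed bidisc put

$$X(u)=2p\big[\Phi(z')-\Phi(z)+\ln(1-ze^{-iu})-\ln(1-z'e^{-iu})\big],\qquad h=\int_0^{2\pi}e^{X}q\,du .$$

The function $h$ is bounded and holomorphic. On the torus, let $S$ and $S^c$ be the integrals of $|e^X|q$ over the arc $\theta<u<\theta+x$ and over its complement. Let $F=H(\theta+x)-H(\theta)$.

Since $\arg(1-e^{is})=(s-\pi)/2$ for $0<s<2\pi$, the phase $\operatorname{Im}X$ equals $2\pi p(1-F)$ on the arc and $-2\pi pF$ off it. Therefore

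$$e^{2\pi ipF}h=S^c+e^{2\pi ip}S.\tag{11}$$

Möbius maps satisfy

$$|gz-gz'|^2=|z-z'|^2\,\partial g(\theta)\,\partial g(\theta').\tag{12}$$

It follows that $w_0$ times $|e^X|$ at $(gz,gz',gu)$ equals $|e^X|$ at $(z,z',u)$. Together with (9) and (11), this gives

$$Q_0S=S,\qquad Q_0S^c=S^c,\qquad R_0h=h.\tag{13}$$

Because $\int Xq\,du=0$, we have $h-1=\int(e^X-1-X)q\,du$. This is $O(p^2)$, and it vanishes on the diagonal $z=z'$ together with its gradient. Also $R_01-1=O(p^2)$ in every $C^k$, since $\mathbb EA_0=0$. Smoothing, applied to $h-1=R_0^n(h-1)+R_0^n1-1$, shows that $h=1+O(p^2)$ in every $C^k$.

By (11), $S$ and $S^c$ are then smooth on $0\le x\le2\pi$, uniformly in $p$, and

$$S|_{x=0}=0,\qquad S|_{x=2\pi}=1,\qquad\partial_xS=B\,q(\theta+x)+O(x),\qquad B=\frac{2\pi p}{\sin2\pi p}.\tag{14}$$

The sum $S+S^c$ is Lipschitz on the torus, and it is at least one by Jensen's inequality.

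Hence $Q(S+S^c)=(1+O(\delta))(S+S^c)$, and so $\lambda=1+O(\delta)$. Choose $\epsilon>0$ with $(1+\epsilon)p_0<1/2$, and use the same relation at the exponents $-p$ and $(1+\epsilon)p$. It shows that $\mathbb EW_n$, $\mathbb EW_n^{-1}$ and $\mathbb EW_n^{1+\epsilon}$ are bounded for $n\le1/\delta$, and for all $n$ when $\delta=0$. Moreover $QS=S-\mathbb E[wJ]+O(\delta)$, so the crossing rate $j=\mu(\mathbb E[wJ])$ is $O(\delta)$.

We need three estimates on $\mu$. With $\alpha=\beta\epsilon/(1+\epsilon)$, they are

$$\mu(x^\alpha)\le C\delta^\alpha,\qquad\mu\Big(\frac{\delta}{y+\delta}\Big)\le C\delta,\qquad\mu(\varphi(z'))=\nu'\varphi+O(\delta^\alpha\|\varphi\|_{C^1}).\tag{15}$$

Changing the frequency one cell at a time and using (7) gives $\mathbb Ed_n^\beta\le C(\eta^n+\delta^\beta)$. Apply Hölder's inequality to $\lambda^n\mu(d^\alpha)=\mu(\mathbb E[W_nd_n^\alpha])$, with $n$ a large multiple of $\ln(1/\delta)$. The result is $\mu(d^\alpha)\le C\delta^\alpha$. Next write $\varphi-\nu'\varphi=(1-P')\hat\varphi$, with $\hat\varphi$ constructed at $\omega'$. Since $\lambda\mu(\hat\varphi)=\mu(P'\hat\varphi)+O(\delta^\alpha\|\hat\varphi\|_\infty)$, the third estimate follows.

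For the other two, suppose $y\le s\delta\le y_*$, where $s\ge1$ and $y_*$ is a small constant. Follow the arc from $\theta'$ to $\theta+2\pi$ under the maps $g$ alone. By (7) and Markov's inequality, with probability at least $3/4$ its chord never exceeds a prescribed small constant. The arc grows by at most a bounded factor per cell, so it then stays comparable to its chord. Again with probability at least $3/4$, the chord is below a prescribed multiple of $\delta$ after $n=\lceil C\ln2s\rceil$ cells.

Until a crossing occurs, the kicks keep $y$ at least $c\delta$ below the length of this arc. A crossing therefore occurs within $n$ cells with probability at least $1/2$. The Cauchy–Schwarz inequality and the bound on $\mathbb EW_n^{-1}$ give $\mathbb E[W_n\sum_{i\le n}J_i]\ge c$. The $\mu$-average of this expectation is at most $Cnj$. Thus

$$\mu(y\le s\delta)\le C\delta\ln2s .$$

Summing over dyadic $s$ proves the second estimate in (15). The case $s=y_*/\delta$, together with the bound on $\mu(d^\alpha)$, proves the first.

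The first test function reduces $\lambda$ to a single phase. Put $G=(R-R_0)h$, and write $h=1+(h-1)$. Since $\mathbb EA=\mathbb EA_0=0$, the holomorphic function $G$ is $O(p^2\delta)$ in $C^1$. On the diagonal it is $O(p^2\delta^2)$, because $A=O(\delta)$ there and $h-1=O(p^2d^2)$.

By (7) and Hölder's inequality, $R_0^n$ decays exponentially in the supremum norm on $C^1$ functions that vanish on the diagonal. With smoothing, the series

$$h_1=\sum_{n\ge0}R_0^n\,[G(z,z')-G(z,z)]$$

therefore converges and is $O(p^2\delta)$ in $C^1$. By construction,

$$R(h+h_1)=h+h_1+O(p^2\delta^2).\tag{16}$$

Let $\hat F=H'(\theta+x)-H(\theta)=F+O(\delta)$ and $Z=e^{2\pi ip\hat F}(h+h_1)$. A subscript $+$ will denote the value after one cell. By (9), $-\operatorname{Im}A/\pi=\hat F_++J-\hat F-\Delta$. Since $w=e^{-2pA}e^{2ip\operatorname{Im}A}$, Eq. (16) becomes

$$\mathbb E[w\,e^{2\pi ipJ}Z_+]=e^{2\pi ip\Delta}Z+O(p^2\delta^2).$$

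After a crossing $x=O(\delta)$, so $Z_+=1+O(p\delta)$. Integrating against $\mu$ and using $j=O(\delta)$ gives

$$(\lambda-e^{2\pi ip\Delta})\,\mu(Z)+(e^{2\pi ip}-1)\,j=O(p^2\delta^2).$$

Multiply by $e^{-\pi ip}$ and take the real part, which removes the unknown $j$. By (11) and (15), $\mu(Z)=1+O(\delta^\alpha)$ and $\operatorname{Im}\mu(Z)=\sin(2\pi p)\mu(S)+O(p\delta)$. We obtain

$$\Lambda=2\pi p\,\Delta\tan(\pi p-\chi)+O(p^2\delta^2),\qquad\chi=\arg\mu(Z).\tag{17}$$

Setting $\chi=0$ would give the independent rain (1). The pair term is contained in $\mu(S)$.

The second test function determines $\mu(S)$. Let $U(u)=\mathbb E[q(gu)\,\partial g(u)\ln\partial g(u)]$. Furstenberg's formula for the inverse maps gives $\int U\,du=2\gamma$. So $U-2\gamma q=\partial V$ for a smooth periodic $V$. Solve $(1-P)Y=\nu V-V$ and put $\kappa=\partial Y$. Then $\mathbb E[\kappa(gu)\partial g(u)]-\kappa(u)=U(u)-2\gamma q(u)$. Define

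$$\Psi=\int_\theta^{\theta+x}|e^X|\Big[q(u)\ln\frac{|z-z'|}{|z-e^{iu}|\,|z'-e^{iu}|}+\kappa(u)\Big]du .$$

By (12), applying $g$ to all three points lowers the logarithm by $\ln\partial g(u)$. This gives the exact identity

$$Q_0\Psi=\Psi-2\gamma S.\tag{18}$$

To estimate $\Psi$, substitute $u=\theta+x\xi$ with $0<\xi<1$. Then $|e^X|$ is a smooth function times $[\sin(x\xi/2)/\sin(x(1-\xi)/2)]^{2p}$. For $x\le2$ this yields $\Psi=-S\ln x+x\Psi_1$, with $\Psi_1$ and $\partial_x\Psi_1$ bounded. For $x\ge1$, the function $\Psi-S\ln d$ is bounded, and the logarithms of both sines have $x$-derivatives $O(1/y)$. In that range, therefore, $\Psi=\ln y+O(1)$ and $\partial_x\Psi=O(1/y)$.

We remove the singularity at $y=0$ by setting

$$\Xi=\Psi+\ln(1+\delta/y)+S\ln(1/\delta).$$

This function obeys $|\Xi|\le C+Cx\ln(1/\delta)$, so $\mu(|\Xi|)=O(1)$ by (15). It is $O(1)$ when $x$ or $y$ is $O(\delta)$.

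In the common stage, (13) and (18) give

$$Q_0\Xi=\Xi-2\gamma S+O\big(\delta/(y+\delta)\big).$$

Here we used that $y$ changes by a bounded factor and that $w_0=1+O(y)$. Replacing $w_0$ by $w$ changes the $\mu$-average by $O(\delta)$.

For the kick there are three cases. If it starts at $x\le1$, we integrate

$$\partial_x\Xi=\partial_xS\,[2\ln(1/\delta)-\ln(x/\delta)]+O(1)$$

using (14). If it starts at $x>1$ and $y$ exceeds a large multiple of $\delta$, we use $|\partial_x\Xi|\le C/y+C\ln(1/\delta)$. In the remaining case, which includes all crossings, $\Xi$ is $O(1)$ before and after the kick. In every case the change of $\Xi$ is

$$2B\ln\frac1\delta\,\big[H(g'\theta')-H(g\theta')\big]+O\Big(\delta+\delta\ln\big(1+\tfrac x\delta\big)+\delta x\ln\tfrac1\delta+\frac{\delta}{y+\delta}\Big).$$

By (15), the error has $\mu$-average $O(\delta)$. By (10) and (15), the square bracket, weighted by $w$, has average $\Delta+O(\delta^{1+\alpha})$.

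Finally, $\mu(Q\Xi)-\mu(\Xi)=(\lambda-1)\mu(\Xi)=O(\delta)$. The two stages must therefore balance:

$$2\gamma\,\mu(S)=2B\Delta\ln(1/\delta)+O(\delta).$$

Since $B\sin2\pi p=2\pi p$, this gives $\chi=2\pi p\,[\Delta L_M+O(\delta)]$. Expanding the tangent in (17) and using (10) proves (4).

It remains to deduce the correlation. By (7), the unweighted recursion for $(z,z')$ has a unique stationary law. Start it from this law, independently of the cells. Equations (6) and (8) give

$$\ln T=-2N\gamma-2\sum_j\operatorname{Re}m_j$$

up to a remainder bounded in mean square, and likewise for $\ln T'$. The $m_j$ are martingale differences. Hence $\sigma^2=4\langle(\operatorname{Re}m)^2\rangle$, which is Lipschitz in $\omega$, and

$$\mathcal D:=\lim_{N\to\infty}\frac1N\operatorname{Var}(\ln T'-\ln T)=4\langle(\operatorname{Re}A)^2\rangle .$$

On the other hand, $\lambda=\mu(\mathbb Ew)=1+2p^2\mu(\mathbb E(\operatorname{Re}A)^2)+O(p^3)$. As $p\to0$ at fixed $\delta$, every weak limit of $\mu$ is stationary and so equals the stationary law. Thus $\mathcal D=2\lim_{p\to0}\Lambda(p)/p^2$. The error in (4) is uniform after division by $p^2$, so

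$$\mathcal D=4\pi^2\rho|\delta|\,\big[1-2\rho|\delta|L_M\big]+O(\delta^2).\tag{19}$$

The identity $1-\mathrm{Cor}=[\mathcal D-(\sigma-\sigma')^2]/(2\sigma\sigma')$ now gives (5) and completes the proof.

We can now compare with the rain model of Ref. [3]. The first term of (4) is exactly the Poisson result (1). Independent peaks are therefore the correct leading description at small frequency intervals for every disorder strength, provided that their Lorentzian tails are multiplied.

The second term plays the role of the pair coupling. The bracket in (19) can be read as the exclusion of a second peak within $L_M$ cells on either side of the first. This term raises the correlation, as the coupling was observed to do in [3], but its size is fixed by $\rho$ and $\gamma$.

Liu and Jiang also found that the correlation at a fixed interval first rises and then falls as the disorder grows. To leading order in $\delta$, Eq. (5) says that in a long stack this dependence is that of the single-frequency ratio $\sigma^2/\rho$.

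The theorem has definite limits. It does not give the far tail of the correlation curve. Equation (5) takes $N\to\infty$ first, and the error constants are not claimed to be uniform as the disorder vanishes. We have made no numerical comparison with the finite samples of [3].

In conclusion, the single-peak and pair contributions of the rain model follow from the wave equation, for thickness or index disorder of any fixed strength. They determine the correlation of $\ln T$ and all moments of order $|p|<1/2$ of the transmittance ratio, with an error $O(\delta^2)$ per cell. The only inputs are the Lyapunov exponent, the density of states and the variance of $\ln T$. These can be measured separately, so the result is a test of mode coupling in transmission spectra that has no adjustable parameter.

---

[1] J. B. Pendry, J. Phys. C **20**, 733 (1987); A. V. Tartakovskii et al., Sov. Phys. Semicond. **21**, 370 (1987).

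[2] J. Bertolotti et al., Phys. Rev. Lett. **94**, 113903 (2005); P. Sebbah et al., Phys. Rev. Lett. **96**, 183902 (2006).

[3] Z. Liu and X. Jiang, *Rain model for the transmission spectra of one dimensional disorder system*, arXiv preprint (September 2010).

[4] L. Chen and X. Jiang, arXiv:1203.1713.

[5] D. J. Thouless, J. Phys. C **5**, 77 (1972).

[6] S. A. Molchanov, Commun. Math. Phys. **78**, 429 (1981); F. Klopp, Anal. PDE **9**, 259 (2016).

[7] Y. Han, arXiv:2610.21268.

[8] N. F. Mott, Philos. Mag. **22**, 7 (1970); U. Sivan and Y. Imry, Phys. Rev. B **35**, 6074 (1987).

[9] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974); L. P. Gor'kov, O. N. Dorokhov and F. V. Prigara, Sov. Phys. JETP **57**, 838 (1983); D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky and Ya. V. Fominov, Phys. Rev. B **85**, 035109 (2012).

[10] W. Kirsch, O. Lenoble and L. Pastur, J. Phys. A **36**, 12157 (2003); G. M. Falco, A. A. Fedorenko and I. A. Gruzberg, EPL **120**, 37004 (2017).

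[11] A. Comtet, C. Texier and Y. Tourigny, arXiv:2110.01522; Y. Fyodorov, P. Le Doussal and A. Ossipov, arXiv:2511.00954.

[12] É. Le Page, Lecture Notes in Math. **928**, 258 (1982); P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985), Part A, Chaps. II and V.

[13] Y. Benoist and J.-F. Quint, Ann. Probab. **44**, 1308 (2016), Theorem 1.1.

[14] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).

[15] B. Deroin, V. Kleptsyn, A. Navas and K. Parwani, Ann. Probab. **41**, 2066 (2013).
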